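# On the growth of the Betti numbers of horizontal path spaces in Carnot groups of step two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the horizontal paths of energy at most $s$ that join the origin of a step-two Carnot group to a vertical point. Agrachev, Gentile, and Lerario bounded the total Betti number of this space by $O(s^{l-1})$, where $l$ is the corank. We find the exact order of growth for every group and almost every vertical point. It is $s^{\nu-1}$, where $\nu$ is the number of functionally independent eigenvalues of the structure matrices, and the number of families of geodesics grows as $s^{\nu}$. If $\nu\ge2$ and the eigenvalues satisfy no integral relation, we also compute the leading coefficient and the limit distribution of the Betti numbers.

## 1. Introduction

### 1.1. The problem and the principal results

Two nearby points of a Riemannian manifold are joined by a contractible space of paths of small energy. In sub-Riemannian geometry, the topology of this space may grow without bound as the points approach each other. The infinitesimal model is a Carnot group, where a dilation allows one to fix the points and let the energy grow instead.

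A Carnot group of step two and *corank* $l\ge1$ is given by an $l$-dimensional subspace $W\subset\mathfrak{so}(d)$. As a manifold it is $\mathbb R^d\times W^*$, and a path $(x,\xi)$ is *horizontal* if $\dot\xi(\omega)=\frac12\langle\omega x,\dot x\rangle$ for all $\omega\in W$.

Fix $p\in W^*\smallsetminus0$. Let $\Omega_p$ be the space of horizontal paths, parametrized by $[0,2\pi]$, from the origin to the *vertical* point $(0,p)$, with the $L^2$-topology on $\dot x$. Put
$$
J=\frac12\int_0^{2\pi}|\dot x|^2dt,\qquad \Omega_p^s=\Omega_p\cap\{J\le s\}.
$$
The critical points of $J$ on $\Omega_p$ are the geodesics. Denote by $b(\Omega^s_p)$ the total Betti number of $\Omega_p^s$, and by $g_p(s)$ the number of connected components of the set of geodesics in $\Omega^s_p$.

The problem of finding the growth of these two functions was posed by Agrachev, Gentile, and Lerario [3]. For generic $W$ and $p$, they obtained:

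- the bound $g_p(s)=O(s^l)$;
- the bound $b(\Omega^s_p)=O(s^{l-1})$;
- an integral expression for the coefficient of $s$ in $b(\Omega_p^s)$ when $l=2$ (see, however, Section 5.2).

The contact case is studied further in [9]. For $l\ge3$, we are not aware of an earlier determination of the order of growth. It turns out that the order is governed by the following invariant, which can be much smaller than $l$.

**Definition 1.1.** Let $N=[d/2]$. For $\omega\in W$, let $\alpha_1(\omega)\ge\dots\ge\alpha_N(\omega)\ge0$ be the $N$ largest eigenvalues of the Hermitian matrix $h_\omega=-i\omega$. They form the *spectral map* $\alpha\colon W\to\mathbb R^N$. The *spectral rank* of $W$ is $\nu=\dim\alpha(W)$. The space $W$ is *nonresonant* if no nontrivial integral combination of the $\alpha_j$ vanishes on a nonempty open subset of $W$.

Equivalently, $\nu$ is the generic rank of the map sending $\omega\in W$ to its characteristic polynomial. Almost every $W$ is nonresonant and has $\nu=\min\{l,N\}$, see Section 5.1.

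**Theorem 1.2.** *For every $W$ and almost every $p\in W^*$, one has*
$$
b(\Omega^s_p)\asymp s^{\nu-1}\quad\text{and}\quad g_p(s)\asymp s^{\nu}\qquad\text{as }s\to\infty .
$$

Thus, for a generic group, the bounds of [3] have the correct order if and only if $d\ge2l$.

To describe the leading term, let $I=[0,1)^N$ be the half-open cube. For a linear subspace $L\subset\mathbb R^N$, put
$$
\beta(L)=\int_{L^\perp}b_c\bigl(I\cap(x+L)\bigr)\,dx,
$$
where $b_c$ is the total dimension of the cohomology with compact supports. Let $\Gamma\subset\mathbb R^N$ be the set of those $y$ for which the hyperplane $\{p=1\}$ is tangent to the isospectral set $\alpha^{-1}(y)$. With the degenerate points removed as in Section 3.1, it is a manifold of dimension $\nu-1$. If $\nu=l$, then $\Gamma$ is the image $\alpha(\{p=1\})$ up to a set of measure zero.

**Theorem 1.3.** *Let $W$ be nonresonant and $\nu\ge2$. Then, for almost every $p$ and every bounded continuous function $f$ on $\mathbb R$,*
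$$
\lim_{s\to\infty}s^{1-\nu}\sum_i f(i/s)\,b_i(\Omega^s_p)=\int_\Gamma f(2y_1+\dots+2y_N)\,\beta(T_y\Gamma)\,dy .
$$
*In particular, $b(\Omega^s_p)=\tau(p)s^{\nu-1}+o(s^{\nu-1})$, where $\tau(p)=\int_\Gamma\beta(T_y\Gamma)\,dy$ is finite and positive.*

As in [3], we regard $\Omega_p^s$ as an intersection of quadrics and use Agrachev's duality [1], [4] between such an intersection and the index function of its linear system. Here the index is $2\sum_j[\alpha_j]$.

The new step is to filter by the whole vector $([\alpha_1],\dots,[\alpha_N])$. The differentials of the resulting complex connect only nearby points of $\mathbb Z^N$, so they can be computed locally. Almost all of them vanish, and the problem reduces to counting the sections of lattice cubes by the dilated manifold $s\Gamma$.

### 1.2. Conventions

Cohomology is taken with coefficients in an arbitrary field $F$. We write $u\asymp v$ if $u/v$ lies between two positive constants for all large $s$. Constants may depend on $W$ and $p$. The space $W$ carries the Euclidean norm $|\omega|=|\alpha(\omega)|$. Throughout,
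$$
m=\nu-1,\qquad P_s=\{\omega\in W\mid p(\omega)=s\},\qquad s>0.
$$
The set $\mathbb Z^N$ is ordered coordinatewise. For $n\ge0$ in $\mathbb Z^N$, we put $|n|=\sum n_j$, $I_n=n+I$, and $C_n=\alpha^{-1}(I_n)$.

A locally compact space is called *acyclic* if its cohomology $H_c^*$ with compact supports is zero. Examples are the empty set and a half-open interval. We constantly use the exact sequence of a closed subset and its complement. We also use the fact that a space is acyclic if it has a continuous map with acyclic fibers to a locally compact space [8, Chapter II].

The standard properties of semialgebraic sets [5] are used without comment. In particular, $b_c$ is bounded in a semialgebraic family. We need two further facts.

**(A)** (See [10].) Let $\varphi(p,r)$ be a bounded semialgebraic function on $U\times(0,1)$, with $U$ open. After shrinking $U$ to a nonempty open subset, $\varphi(p,r^e)$ extends analytically to $U\times(-\varepsilon,\varepsilon)$ for some integer $e\ge1$ and some $\varepsilon>0$.

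**(B)** (See [11].) Let $B\subset\mathbb R^N$ be compact and semialgebraic, with $\dim B\le j$. The number of closed unit lattice cubes meeting $sB$ is at most $c_N\operatorname{vol}_j(B)\,s^j+O(s^{j-1})$, where $c_N$ depends only on $N$.

### 1.3. Contents of the paper

In §2, we replace $\Omega^s_p$ with a family of vector spaces over a half-space in $W$. In §3, we compute the contribution of a single cube and of a small box of cubes. These contributions are assembled in §4, where Theorems 1.2 and 1.3 are proved. Several special cases are discussed in §5.

## 2. Paths and quadrics

### 2.1. Fourier coordinates (see [3])

Since the endpoint is vertical, $\dot x$ has zero mean. Write
$$
\dot x=(2\pi)^{-1/2}\sum_{k\ge1}(z_ke^{ikt}+\bar z_ke^{-ikt}),\qquad z=(z_k)\in\mathcal H=\ell^2(\mathbb N;\mathbb C^d).
$$
Then $J=|z|^2$, and the endpoint is given by the quadratic map $q\colon\mathcal H\to W^*$,
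$$
q(z)(\omega)=\sum_{k\ge1}k^{-1}z_k^*h_\omega z_k .
$$
Thus $\Omega^s_p=\{z\mid q(z)=p,\ |z|^2\le s\}$. If $p$ is a regular value of $q$, then $z\in\Omega_p$ is a geodesic if and only if
$$
h_\omega z_k=kz_k\quad\text{for all }k \tag{2.1}
$$
for some $\omega\in W$. This *multiplier* $\omega$ is unique, it depends continuously on the geodesic, and $J(z)=p(\omega)$.

### 2.2. The cone of multipliers

Let $\Sigma\subset W$ be the set of those $\omega$ for which there is a Hermitian matrix $Z$ with
$$
Z\ge0,\qquad h_\omega Z=Zh_\omega\ge0,\qquad \operatorname{tr}(h_vZ)=p(v)\ \text{ for all }v\in W. \tag{2.2}
$$
This is a semialgebraic cone on which $p\ge0$. It contains all multipliers: take $Z=\sum k^{-1}z_kz_k^*$.

Suppose that $\omega$ moves smoothly and the eigenvalues $\lambda$ of $h_\omega$ keep their multiplicities. The spectral projections then satisfy $\Pi_\lambda h_{\dot\omega}\Pi_\lambda=\dot\lambda\Pi_\lambda$. Hence, at a point where (2.2) holds,
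$$
p(\dot\omega)=\sum_{\lambda\ge0}\dot\lambda\operatorname{tr}(\Pi_\lambda Z),\qquad p(\omega)=\sum_{\lambda\ge0}\lambda\operatorname{tr}(\Pi_\lambda Z). \tag{2.3}
$$

**Lemma 2.1.** *For almost every $p$, there is a constant $C$ such that $|\omega|\le Cp(\omega)$ on $\Sigma$. Any such $p$ is a regular value of $q$.*

*Proof.* The exceptional points $p$ form a semialgebraic set. Assume that it contains an open set $U$. For $(p,r)\in U\times(0,1)$, choose semialgebraically a solution $(\omega,Z)$ of (2.2) with $|\omega|=1$ and $p(\omega)<r$.

Apply (A) to $\omega$ and to the ordered eigenvalues of $h_\omega$. After a substitution $r\mapsto r^e$ and a further shrinking of $U$, each eigenvalue and each difference of eigenvalues is either identically zero or a power of $r$ times a nonvanishing analytic function. Thus the multiplicities are constant for small $r>0$. Moreover, $|\partial\lambda|\le\mathrm{const}\cdot|\lambda|$ for each partial derivative $\partial$ in $p$.

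By (2.3), we have $|p(\partial\omega)|\le\mathrm{const}\cdot p(\omega)$, which tends to $0$ with $r$. Therefore the analytic map $\omega_0(p)=\omega(p,0)$ satisfies
$$
p(\omega_0)=0,\qquad p(\partial\omega_0)=0
$$
identically. Differentiating the first identity and using the second, we get $\omega_0=0$. This contradicts $|\omega_0|=1$.

If $dq$ is not onto at a point $z\in\Omega_p$, there is an $\omega\ne0$ with $h_\omega z_k=0$ for all $k$. The matrix $Z=\sum k^{-1}z_kz_k^*$ shows that $\omega\in\Sigma$ and $p(\omega)=0$, contrary to the inequality. $\square$

From now on, $p$ is as in Lemma 2.1.

**Lemma 2.2.** *Each ray issuing from the origin of $\mathbb R^N$ meets $\alpha(\Sigma\cap P_1)$ in finitely many points.*

*Proof.* By (2.3), $p$ is constant along any smooth path in the semialgebraic set $\Sigma\cap\alpha^{-1}(y)$. Hence it takes finitely many values on this set. The statement follows by homogeneity. $\square$

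### 2.3. Finite-dimensional approximations

Let $\mathcal H_K\subset\mathcal H$ be given by $z_k=0$ for $k>K$. The set $X_K=\Omega^s_p\cap\mathcal H_K$ is compact and semialgebraic.

**Lemma 2.3.** *One has $H_*(\Omega^s_p)=\varinjlim H_*(X_K)$.*

*Proof.* Let $S\subset\Omega^s_p$ be compact. It suffices to deform $S$ into $X_K$, for all large $K$, keeping $S\cap X_K$ fixed.

Since $p$ is a regular value, there is a $K_0$ such that $dq_z$ maps $\mathcal H_{K_0}$ onto $W^*$ for all $z\in S$. The implicit function theorem gives a continuous map $\psi(z,\eta)\in\mathcal H_{K_0}$, defined for $z\in S$ and small $\eta\in W^*$, with
$$
q(z+\psi(z,\eta))=p+\eta,\qquad|\psi(z,\eta)|=O(|\eta|).
$$
For $K>K_0$, write $z=z'+z''$ with $z'\in\mathcal H_K$ and $z''\perp\mathcal H_K$. For $\theta\in[0,1]$, put
$$
z_\theta=z'+\theta z''+\psi(z,\eta),\qquad \eta=(1-\theta^2)q(z'').
$$
Distinct Fourier modes do not interact in $q$, so $q(z_\theta)=p$. Furthermore, $|\eta|=O(K^{-1})(1-\theta^2)|z''|^2$. Hence
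$$
|z_\theta|^2\le|z|^2-(1-\theta^2)|z''|^2\bigl(1-O(K^{-1})\bigr)\le s
$$
for large $K$. This is the required deformation. $\square$

### 2.4. The Lagrange set (cf. [1], [6])

The next statement is a version of Agrachev's duality with compact supports. As in [6, §4.1], the proof compares the two projections of an incidence set.

Let $E_k(\omega)\subset\mathbb C^d$ be the sum of the eigenspaces of $h_\omega$ with eigenvalues at least $k$. Consider the closed set
$$
V^K=\{(\omega,z)\in W\times\mathcal H_K\mid p(\omega)\le s,\ z_k\in E_k(\omega)\text{ for all }k\}.
$$

**Proposition 2.4.** *There are isomorphisms $H^i(X_K)=H_c^{i+l}(V^K)$, compatible with the restrictions from $K+1$ to $K$.*

*Proof.* Let
$$
T=\{(\omega,z)\in W\times\mathcal H_K\mid p(\omega)\le s,\ q(z)(\omega)\ge|z|^2\}.
$$
Put $\hat X=\{tz\mid t>0,\ z\in X_K\}$. This set is closed in $\mathcal H_K\smallsetminus0$ and homeomorphic to $\mathbb R\times X_K$.

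First, project $T$ to $\mathcal H_K$. If $q(z)$ is not a positive multiple of $p$, the fiber over $z$ is empty, a closed half-space, or the product of a closed quadrant and $\mathbb R^{l-2}$. In each case it is acyclic.

If $q(z)=t^2p$ with $t>0$, the fiber is the slab $t^{-2}|z|^2\le p(\omega)\le s$. It is nonempty exactly when $z\in\hat X$, and it becomes acyclic after the face $P_s$ is removed. Therefore
$$
H_c^{i+l}(T)=H_c^{i+l}(P_s\times\hat X)=H^i(X_K).
$$

Next, project $T\smallsetminus V^K$ to $W$. For a fixed $\omega$, split $z=z_++z_-$ according to the nonnegative and negative eigenvalues of the form $Q(z)=q(z)(\omega)-|z|^2$. The fiber is $\{0<-Q(z_-)\le Q(z_+)\}$. The nonempty fibers of the map $z\mapsto(z_+,z_-/|z_-|)$ on this set are half-open intervals. Hence $T\smallsetminus V^K$ is acyclic, and $H_c^*(T)=H_c^*(V^K)$.

All the maps used commute with the restrictions in $K$. $\square$

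## 3. The spectral map

### 3.1. The critical hypersurface

Remove from $\alpha(W)$ a closed semialgebraic cone of dimension less than $\nu$, so that the remaining set $Y$ has the following properties:

- $Y$ is an analytic manifold of dimension $\nu$;
- the pattern of equalities among $y_1,\dots,y_N,0$ is locally constant on $Y$;
- $\alpha\colon\alpha^{-1}(Y)\to Y$ is an analytic submersion.

This is possible by Sard's theorem. The submersion is proper, and its domain is open and dense in $W$. Denote its fibers by $M_y$.

Let $Y_p\subset Y$ be the open semialgebraic cone of those $y$ for which $p|_{M_y}$ is a Morse function with pairwise distinct critical values. (If $M_y$ is finite, all its points are critical.) Locally on $Y_p$, the critical points form analytic branches $\omega(y)$. Their values $c(y)=p(\omega(y))$ are homogeneous of degree one. Hence
$$
\Gamma=\{y\in Y_p\mid 1\text{ is a critical value of }p|_{M_y}\}
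$$
is a closed analytic hypersurface in $Y_p$, given locally by a single equation $c(y)=1$. It is semialgebraic of dimension $m$.

**Lemma 3.1.** *Almost every $p$ has the following properties:*

1. *$Y_p$ is dense in $Y$;*
2. *the point of $P_1$ nearest to the origin lies in $\alpha^{-1}(Y)$;*
3. *for any branch $c$ and any $\nu-1$ integral linear forms on $\mathbb R^N$, the set where $dc$ lies in the span of their differentials on $Y$ is nowhere dense.*

*Proof.* On a given compact submanifold of $W$, almost every linear function is Morse with distinct critical values. So (1) follows from Fubini's theorem. Statement (2) holds because $\alpha^{-1}(Y)$ is a dense semialgebraic cone.

For (3), there are countably many collections of forms, so we can fix one. If (3) fails for a set of $p$ of positive measure then, by semialgebraicity, $d_yc$ lies in the span on an open set of pairs $(p,y)$. In this open set, choose a nonconstant curve $y(t)$ along which all the forms are constant. Then $c$ is constant along this curve for all nearby $p$. Hence so are $\partial c/\partial p=\omega(y)$ and $y=\alpha(\omega(y))$, a contradiction. $\square$

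We assume from now on that $p$ has these properties too. Let $A$ be the closure of $\alpha(\Sigma\cap P_1)$.

**Lemma 3.2.** *The set $A$ is compact, $\dim A\le m$, and $A\cap Y_p\subset\Gamma$. Furthermore, $\dim(A\smallsetminus\Gamma)<m$.*

*Proof.* The first two statements follow from Lemmas 2.1 and 2.2. By (2.3), each point of $\Sigma\cap M_y$ is critical for $p|_{M_y}$. Since $\Gamma$ is closed in $Y_p$, this gives $A\cap Y_p\subset\Gamma$.

The cone $\alpha(W)\smallsetminus Y_p$ has dimension at most $m$. By Lemma 2.2, it meets $\alpha(\Sigma\cap P_1)$ in dimension less than $m$. The points added in taking the closure also form a set of dimension less than $m$. $\square$

**Lemma 3.3.** *There is a point $y\in\Gamma$ such that $T_y\Gamma\cap\mathbb R^N_{\ge0}=0$.*

*Proof.* Let $\omega_0\in P_1$ be the point nearest to the origin, and let $y_0=\alpha(\omega_0)$. The manifold $M_{y_0}$ lies on the sphere of radius $|\omega_0|$. Hence $\omega_0$ is the only maximum of $p$ on it, and this maximum is nondegenerate. The function $c(y)=\max p|_{M_y}$ is therefore analytic near $y_0$.

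We have $c(y)\le|p||y|$, with equality at $y_0$. Consequently, the tangent space $L$ to $\{c=1\}$ at $y_0$ is orthogonal to $y_0$. Each coordinate is either positive at $y_0$ or identically zero on $Y$ near $y_0$, so $L\cap\mathbb R^N_{\ge0}=0$. This condition is open, and $\Gamma$ is dense in $\{c=1\}$ near $y_0$ by Lemma 3.1(1). $\square$

### 3.2. Acyclic cubes

The following observation is used several times.

$(*)$ *If $n\ne0$, a ray issuing from the origin meets $I_n$ in an interval $[a,b)$ or not at all. This remains true after imposing an inequality $u<s$, where $u$ is homogeneous of degree one.*

**Lemma 3.4.** *If $n\ne0$ and $\bar I_n\cap sA=\varnothing$, then $C_n\cap\{p\le s\}$ is acyclic.*

*Proof.* By $(*)$, the set $C_n\cap\{p<s\}$ is acyclic. It remains to consider $C_n\cap P_s=B\smallsetminus B^+$, where
$$
B=P_s\cap\alpha^{-1}(\bar I_n),\qquad B^+=\{\omega\in B\mid\alpha_j(\omega)=n_j+1\text{ for some }j\}.
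$$
Both sets are compact, and $B\cap\Sigma=\varnothing$.

Let $\omega\in B$. We claim that, for some $v\in\ker p$, the form $h_v$ is positive definite on each eigenspace of $h_\omega$ with a positive eigenvalue. Otherwise, the separation theorem gives a nonzero $Z\ge0$, commuting with $h_\omega$ and supported on these eigenspaces, such that $\operatorname{tr}(h_vZ)=0$ on $\ker p$. Then $\operatorname{tr}(h_vZ)=tp(v)$ on $W$, and taking $v=\omega$ shows that $t>0$. So $Z/t$ satisfies (2.2), which contradicts $\omega\notin\Sigma$.

Consider the condition that $e^*h_ve>0$ for all unit eigenvectors $e$ of $h_\omega$ with eigenvalue at least $\frac12$. It is open in $\omega$ and convex in $v$. A partition of unity gives a smooth vector field on $P_s$ satisfying it near $B$.

Along this field, each $\alpha_j$ increases at a rate bounded away from zero as long as $\alpha_j\ge\frac12$. In particular, the inequalities $\alpha_j\ge n_j$ are preserved. Since $\alpha_1\ge1$ on $B$, each trajectory starting in $B$ reaches $B^+$ and then leaves $B$ at once. The hitting time is therefore continuous, and $B^+$ is a deformation retract of $B$. Thus $H_c^*(B\smallsetminus B^+)=H^*(B,B^+)=0$. $\square$

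Fix an integer $K\ge Cs$, with $C$ as in Lemma 2.1. Let $V$ be the open part of $V^K$ over $\{\alpha_1<K+1\}$, and let $V_n$ be the part of $V$ over $C_n$. For $n_1\le K$, the space $V_n$ is a complex vector bundle of rank $|n|$ over $C_n\cap\{p\le s\}$. Hence
$$
H_c^i(V_n)=H_c^{i-2|n|}(C_n\cap\{p\le s\}). \tag{3.1}
$$
In particular, $b_c(V_n)$ is bounded uniformly in $n$ and $s$.

**Corollary 3.5.** *One has $H^i(\Omega^s_p)=H_c^{i+l}(V)$.*

*Proof.* Let $K'\ge K$. Over $\{\alpha_1<K+1\}$, the space $V^{K'}$ coincides with $V$. Over each $C_n$ with $n_1>K$, it is a vector bundle whose base is acyclic by Lemma 3.4.

Thus its part over $\{K+1\le\alpha_1<R\}$ is acyclic for each integer $R$. These parts form an open exhaustion of $V^{K'}\smallsetminus V$, which is therefore acyclic. So $H_c^*(V^{K'})=H_c^*(V)$, compatibly with restrictions. Apply Proposition 2.4 and Lemma 2.3. $\square$

### 3.3. Cubes near the critical hypersurface

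A *box* is a set $\mathcal B=\{n\mid n'\le n\le n''\}\subset\mathbb Z^N$. Denote by $I_{\mathcal B}$ and $V_{\mathcal B}$ the unions of the $I_n$ and of the $V_n$ over $n\in\mathcal B$.

**Lemma 3.6.** *Each point $y_0\in\Gamma$ has a bounded neighborhood $U\subset\mathbb R^N$ with the following property. If $I_{\mathcal B}\subset sU$ and $n_1\le K$ on $\mathcal B$, then*
$$
H_c^i(V_{\mathcal B})\cong\bigoplus_{n\in\mathcal B}H_c^{i-2|n|-\iota}(I_n\cap s\Gamma),
$$
*where $\iota$ is the Morse index of the critical point of $p|_{M_{y_0}}$ with value $1$.*

*Proof.* Choose a small $\delta>0$, and then a small $U\not\ni0$, as follows. The set $U\cap\alpha(W)$ is a contractible subset of $Y_p$. For $y$ in this set, $c(y)$ is the only critical value of $p|_{M_y}$ in $[1-\delta,1+\delta]$, and it is interior to this interval.

The Morse lemma with parameters gives a trivial family of open descending $\iota$-disks $D_y\subset M_y$, with boundaries on the level $1-\delta$. The eigenspaces of $h_\omega$ form vector bundles over the union of these disks. This union is contractible, so the bundles are trivial.

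Dilate the whole picture by $s$, and put
$$
B=\alpha^{-1}(I_{\mathcal B})\cap\{p\le s\},\qquad B^-=B\cap\{p\le(1-\delta)s\},\qquad D=\bigcup_{y\in I_{\mathcal B}\cap Y,\ c(y)\le s}D_y.
$$
Here $B^-$ is closed in $B$, and $D$ is closed in $B\smallsetminus B^-$.

The map $\alpha\colon B^-\to I_{\mathcal B}\cap Y$ is a locally trivial fibration. By $(*)$, each $B^-\cap C_n$ is acyclic. The set $B\smallsetminus(B^-\cup D)$ has acyclic fibers over $Y$. Indeed, by Morse theory, the cohomology of the pair
$$
\bigl(M_y\cap\{p\le s\},\ M_y\cap\{p\le(1-\delta)s\}\bigr)
$$
vanishes if $c(y)>s$, and it restricts isomorphically to $H_c^*(D_y)$ if $c(y)\le s$. Using the Thom isomorphism over each cube, we conclude that $H_c^*(V_{\mathcal B})=H_c^*(V|_D)$.

In a continuous eigenframe over $D$,
$$
V|_D=\{(\omega,(z_{jk}))\mid\omega\in D,\ z_{jk}\in\mathbb C,\ z_{jk}=0\text{ unless }\alpha_j(\omega)\ge k\}.
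$$
This is a fiber product over $D$ of spaces $(D\times0)\cup(S\times\mathbb C)$, where $S=\{\alpha_j\ge k\}$ is closed in $D$. For one such space, with projection $\pi$, there is a Mayer–Vietoris triangle
$$
R\pi_!F\longrightarrow F_D\oplus F_S[-2]\longrightarrow F_S\longrightarrow .
$$
The component $F_S[-2]\to F_S$ is induced by the restriction $R\Gamma_c(\mathbb C)\to R\Gamma_c(0)$, which is zero. Hence $R\pi_!F\cong F_{D\smallsetminus S}\oplus F_S[-2]$.

By the Künneth formula, the direct image for the whole fiber product is $\bigoplus_nF_{D\cap C_n}[-2|n|]$. Finally,
$$
D\cap C_n\cong\mathbb R^\iota\times(I_n\cap Y\cap\{c\le s\}).
$$
The part of the last factor where $c<s$ is acyclic by $(*)$, and its complement is $I_n\cap s\Gamma$. $\square$

## 4. The estimates

### 4.1. The complex of cubes

The next lemma is a form of the connection matrix construction of Conley index theory [7].

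**Lemma 4.1.** *There is a differential of degree one on $\bigoplus_nH_c^*(V_n)$ such that:*

1. *its component $H_c^*(V_{n'})\to H_c^*(V_n)$ vanishes unless $n\le n'$ and $0<|n'|-|n|<l/2$;*
2. *for each box $\mathcal B$, the summands and components indexed by $\mathcal B$ form a complex computing $H_c^*(V_{\mathcal B})$.*

*Proof.* Triangulate the one-point compactification of $V$ compatibly with the sets $V_n$, and take the cochain complex relative to the point at infinity. The closure of $V_n$ in $V$ lies in $\bigcup_{n'\ge n}V_{n'}$, so the coboundary does not increase $n$. The part of the complex indexed by a box computes $H_c^*(V_{\mathcal B})$.

Cancel, by Gaussian elimination, pairs of generators that have the same label $n$ and are joined by a nonzero coefficient. Such a cancellation changes only the coefficients from labels $n'\ge n$ to labels $n''\le n$. A box containing $n'$ and $n''$ contains $n$. Therefore the cancellation preserves both the triangular form and the cohomology of each box.

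When no pairs are left, the generators labeled by $n$ form a basis of $H_c^*(V_n)$. By (3.1), their degrees lie between $2|n|$ and $2|n|+l$. A nonzero component thus requires $2|n'|+1\le2|n|+l$. $\square$

Let $\Gamma'\subset\Gamma$ be open, semialgebraic, and relatively compact in $\Gamma$. Put $\mathcal N_s=\{n\mid\bar I_n\cap s\Gamma'\ne\varnothing\}$.

**Proposition 4.2.** *For large $s$, there is a decomposition of graded vector spaces*
$$
H^*(\Omega^s_p)\cong R\oplus\bigoplus_{n\in\mathcal N_s}G_n .
$$
*Here $G_n$ has dimension $b_c(I_n\cap s\Gamma)$ and lies in degrees $2|n|+O(1)$, and*
$$
\dim R\le\mathrm{const}\cdot\operatorname{vol}_m(A\smallsetminus\Gamma')\,s^m+O(s^{m-1}+1).
$$
*The constant in the first term does not depend on $\Gamma'$.*

*Proof.* Cover the closure of $\Gamma'$ by finitely many neighborhoods $U$ as in Lemma 3.6. Take $K\ge Cs$ so large that $y_1<K$ on all the sets $sU$.

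Consider a component of the differential of Lemma 4.1 with source or target in $\mathcal N_s$. Its two labels span a box $\mathcal B$ of bounded size. For large $s$, the set $I_{\mathcal B}$ lies in one of the $sU$. Applying Lemma 3.6 to $\mathcal B$ and to each of its points, we find that
$$
b_c(V_{\mathcal B})=\sum_{n\in\mathcal B}b_c(V_n).
$$
Hence the differential vanishes on this box.

Thus the groups $H_c^*(V_n)$, $n\in\mathcal N_s$, split off from the complex. By Corollary 3.5 and Lemma 3.6, they give the summands $G_n$.

By Lemma 3.4, any other nonzero group $H_c^*(V_n)$ has $n=0$ or $\bar I_n\cap s(A\smallsetminus\Gamma')\ne\varnothing$. The set $A\smallsetminus\Gamma'$ is compact, since $A\cap Y_p\subset\Gamma$. The bound on $\dim R$ follows from (B) and the uniform bound on $b_c(V_n)$. $\square$

### 4.2. Proof of Theorem 1.2: the Betti numbers

The upper bound follows from Proposition 4.2 with $\Gamma'=\varnothing$.

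For the lower bound, let $\Gamma'$ be a small disk about the point given by Lemma 3.3. Its chords are nearly tangent to $\Gamma$ at that point, so there is a $\kappa>0$ such that
$$
\max_j(y'_j-y_j)\ge\kappa|y'-y|\quad\text{for all }y,y'\in s\Gamma'\text{ and all }s.
$$
Let $\Gamma''$ be a smaller concentric disk, and let $y\in s\Gamma''$. All points $y'\in s\Gamma'$ whose coordinatewise integral parts satisfy $[y']\le[y]$ are within distance $1/\kappa$ of $y$. Among their integral parts, choose a minimal one, $n$. For large $s$, minimality gives
$$
I_n\cap s\Gamma=\{y'\in s\Gamma'\mid y'_j<n_j+1\text{ for all }j\}.
$$
This is a nonempty open subset of an $m$-disk, so $H_c^m(I_n\cap s\Gamma)\ne0$.

Thus each point of $s\Gamma''$ is at a bounded distance from a cube with $G_n\ne0$. The number of such cubes is at least $\mathrm{const}\cdot s^m$. $\square$

### 4.3. Proof of Theorem 1.2: the geodesics

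By Lemma 2.1, the multiplier of a geodesic of energy at most $s$ satisfies $|\omega|\le Cs$. By (B), it lies in one of $O(s^\nu)$ sets $C_n$. If $\omega\in C_n$, then (2.1) allows only the modes $k=n_1,\dots,n_N$. These geodesics form a member of a fixed semialgebraic family, so they have a bounded number of components. Hence $g_p(s)=O(s^\nu)$.

For the lower bound, consider the branch $\omega(y)$, $c(y)$ over a small open cone $U\subset Y_p$ about the point given by Lemma 3.3. By Lemma 3.1(3), we can pass to an open subcone on which $dc$ is nowhere a combination of fewer than $\nu$ of the differentials $dy_j$.

The space $\ker dc$ meets $\mathbb R^N_{\ge0}$ trivially, so it is orthogonal to a vector with positive coordinates. Since $dc(y)=c(y)>0$, it follows that $dc$ is a positive combination of the $dy_j$. By Carathéodory's theorem, after shrinking the cone $U$ once more,
$$
dc=\sum_{j\in S}t_j\,dy_j,\qquad t_j>0,
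$$
where $S$ has $\nu$ elements and $(y_j)_{j\in S}$ are coordinates on $U$. These coordinates are positive and pairwise distinct, because the pattern of equalities is locally constant.

At $\omega(y)$, we have $p=d(c\circ\alpha)$. In terms of unit eigenvectors $e_j$ of $h_{\omega(y)}$, this reads
$$
p(v)=\sum_{j\in S}t_j\,e_j^*h_ve_j .
$$
Suppose that $y\in U$ and $y_j\in\mathbb Z$ for all $j\in S$. Put $z_{y_j}=(y_jt_j)^{1/2}e_j$ for $j\in S$, and let all other modes be zero. This is a geodesic in $\Omega_p$ with multiplier $\omega(y)$ and energy $c(y)$. There are at least $\mathrm{const}\cdot s^\nu$ such points $y$ with $c(y)\le s$.

It remains to separate these geodesics. Let $z$ be any geodesic with multiplier $\omega(y)$. By (2.3), $dc$ is a combination of the differentials of those eigenvalues that correspond to nonzero modes of $z$. By the choice of $U$, these eigenvalues include a system of local coordinates on $Y$.

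For a nearby geodesic, they keep their integral values. Its multiplier is therefore a critical point of $p$ on the same fiber $M_y$, close to $\omega(y)$, and hence equal to it. So the geodesics with multiplier $\omega(y)$ form an open and closed subset of the set of all geodesics. Distinct points $y$ thus give distinct components. $\square$

### 4.4. Proof of Theorem 1.3

Assume that $W$ is nonresonant and $m\ge1$. Fix $\Gamma'$ as in Section 4.1.

**Lemma 4.3.** *As $s\to\infty$, the image of the volume measure of $\Gamma'$ under $y\mapsto(y,sy\bmod\mathbb Z^N)$ converges weakly to the product of this measure and the Haar measure of $\mathbb R^N/\mathbb Z^N$.*

*Proof.* Let $a\in\mathbb Z^N\smallsetminus0$. If $\langle a,y\rangle$ equals a constant $t$ on an open subset of $\Gamma$, then $\langle a,y\rangle=tc(y)$ on an open subset of $Y$. For $t=0$ this is a resonance, and for $t\ne0$ it contradicts Lemma 3.1(3).

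By analyticity, the differential of $\langle a,y\rangle$ on $\Gamma$ is thus nonzero almost everywhere. The Riemann–Lebesgue lemma gives
$$
\int_{\Gamma'}\psi(y)e^{2\pi is\langle a,y\rangle}dy\longrightarrow0
$$
for each bounded continuous $\psi$. This is Weyl's criterion. $\square$

**Lemma 4.4.** *For each continuous function $\psi$ on $\mathbb R^N$,*
$$
\lim_{s\to\infty}s^{-m}\sum_{n\in\mathcal N_s}\psi(n/s)\,b_c(I_n\cap s\Gamma)=\int_{\Gamma'}\psi(y)\,\beta(T_y\Gamma)\,dy .
$$

*Proof.* Choose a compactly supported continuous function $\varphi\ge0$ on $\mathbb R^N$ that is positive on $\bar I$. For an $m$-dimensional semialgebraic submanifold $S$ and a point $x\in S$, put
$$
\gamma(S,x)=b_c(I\cap S)\,\varphi(x)\Big/\int_S\varphi,
$$
with $\gamma=0$ if $S$ misses $I$. By definition and by Fubini's theorem, respectively,
$$
\int_S\gamma(S,x)\,dx=b_c(I\cap S),\qquad\int_{\mathbb R^N}\gamma(x+L,x)\,dx=\beta(L). \tag{4.1}
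$$
By the first identity, the normalized sum in the statement equals
$$
\int_{\Gamma'}\psi(y)\sum_n\gamma(s\Gamma-n,\,sy-n)\,dy+o(1). \tag{4.2}
$$
The error comes from the continuity of $\psi$ and from the $O(s^{m-1})$ cubes near the boundary of $s\Gamma'$. The inner sum has a bounded number of nonzero terms, and they are uniformly bounded.

Let $x=sy-n$ be bounded. On bounded sets, $s\Gamma-n$ is $C^1$-close to the affine space $x+T_y\Gamma$, uniformly in $y\in\Gamma'$. If this affine space is transversal to all faces of $\bar I$, the two sections of $I$ are homeomorphic for large $s$. Hence
$$
\gamma(s\Gamma-n,x)-\gamma(x+T_y\Gamma,x)\longrightarrow0,
$$
uniformly on compact sets of transversal pairs $(y,x)$. The second term is continuous at such pairs.

The nontransversal pairs form a closed set of measure zero. By Lemma 4.3, a small neighborhood of this set contributes arbitrarily little to (4.2) in the limit. By the same lemma, (4.2) converges to
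$$
\int_{\Gamma'}\psi(y)\int_{\mathbb R^N/\mathbb Z^N}\sum_n\gamma(x-n+T_y\Gamma,\,x-n)\,dx\,dy .
$$
The inner integral is $\beta(T_y\Gamma)$ by (4.1). $\square$

*Proof of Theorem 1.3.* Combine Proposition 4.2 with Lemma 4.4 for $\psi(y)=f(2\sum y_j)$. All limit points of $s^{-m}\sum_if(i/s)b_i(\Omega^s_p)$ lie within
$$
\mathrm{const}\cdot\sup|f|\cdot\operatorname{vol}_m(A\smallsetminus\Gamma')
$$
of $\int_{\Gamma'}\psi(y)\beta(T_y\Gamma)\,dy$.

Let $\Gamma'$ exhaust $\Gamma$. By Lemma 3.2, $\operatorname{vol}_m(A\smallsetminus\Gamma')$ tends to zero. The case $f=1$, together with Theorem 1.2, shows that $\int_\Gamma\beta(T_y\Gamma)\,dy$ is finite and positive. The general case follows by dominated convergence. $\square$

## 5. Concluding remarks

### 5.1. Generic groups

At a matrix $\omega$ with $\alpha_1>\dots>\alpha_N>0$, the differential $d\alpha\colon\mathfrak{so}(d)\to\mathbb R^N$ is onto and does not vanish on $\omega$. Hence a generic $l$-dimensional subspace $W$ has $\nu=\min\{l,N\}$.

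If $\sum a_j\alpha_j$ vanishes on an open subset of $W$, then $W$ lies in the zero set of
$$
\prod_{\sigma,\pm}\Bigl(\sum_j\pm a_j\alpha_{\sigma(j)}\Bigr),
$$
the product running over all permutations and signs. For $a\ne0$, this is a nonzero polynomial on $\mathfrak{so}(d)$. So almost every $W$ is nonresonant, and Theorem 1.3 applies to almost every group with $l\ge2$ and $d\ge4$.

### 5.2. Corank two

Let $l=\nu=2$. Parametrize the line $P_1$ by $r$, and put $v=d\alpha/dr$. Then $\tau(p)=\int|v|\,\beta(\mathbb Rv)\,dr$.

A generic line with direction $v$ contributes exactly when it cuts $I$ in a closed or an open segment. This happens when it enters and leaves through facets whose indices $i$, $j$ satisfy $v_iv_j<0$. Integrating over the time $t$ spent in the cube, we obtain
$$
|v|\,\beta(\mathbb Rv)=2\sum_{v_i>0>v_j}|v_iv_j|\int_0^{1/\max_k|v_k|}\prod_{k\ne i,j}(1-t|v_k|)\,dt. \tag{5.1}
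$$
This is the mean frequency of the local extrema of the step function $t\mapsto\sum_j[x_j+tv_j]$. It is therefore at most twice the smaller of the frequencies of the upward and downward jumps, that is, at most
$$
\sum_j|v_j|-\Bigl|\sum_jv_j\Bigr|. \tag{5.2}
$$

Expression (5.2) is the integrand of the "topological coarea formula" of [3]; we refer to the arXiv version. It equals (5.1) if $N=2$. For $N\ge3$ the inequality can be strict, because the jumps need not alternate. For example, $v=(2,-1,-1)$ gives $3$ in (5.1) and $4$ in (5.2).

These slopes occur for a pencil of block diagonal matrices in $\mathfrak{so}(6)$, and the strict inequality survives small perturbations of $(W,p)$. Thus, for $d\ge6$, the integrand (5.2) has to be replaced with (5.1).

### 5.3. Free groups

For $W=\mathfrak{so}(d)$, one has $l=d(d-1)/2$ and $\nu=N$. The total Betti number grows only as $s^{[d/2]-1}$.

After a rotation, a generic $p$ has the form $p(\omega)=\sum t_j\omega_{2j-1,2j}$ with $t_1>\dots>t_N>0$. Its critical values on $M_y$ are $\sum\pm t_{\sigma(j)}y_j$.

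If $L$ contains a nonzero vector with nonnegative coordinates, the sections of $I$ parallel to $L$ are fibered into half-open intervals, so $\beta(L)=0$. Hence only the branches with all signs positive contribute. After permutations of the coordinates, they fill the simplex $\Delta=\{y\ge0\mid\langle t,y\rangle=1\}$. For $d\ge4$, this gives
$$
\tau(p)=\beta(t^\perp)\operatorname{vol}_{N-1}\Delta .
$$
In particular, $\tau(p)=2/t_1$ for $d=4$ and $d=5$.

### 5.4. The remaining cases

For a resonant group, Theorem 1.2 gives the order of growth, but Lemma 4.3 is not available. We do not claim that $s^{1-\nu}b(\Omega^s_p)$ converges in that case. Nor do we treat the set of measure zero of vertical points excluded in Lemmas 2.1 and 3.1.
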